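\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Kodaira dimension of generalised Kummer varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shioda and Katsura showed that a Kummer surface in characteristic two is rational exactly when the abelian surface is supersingular. We determine how far this phenomenon extends in higher dimension. Let a finite group $G$ act with isolated fixed points on an abelian variety $A$ in characteristic $p$. For $p$ odd, and for $p=2$ with $4\nmid|G|$, we list all the cases in which $A/G$ is not log terminal. They only occur for $p\leq7$ and $\dim A\leq4$. For the remaining groups in characteristic two, we show that $A/G$ is log terminal if $\dim A\geq11$. In particular, Kummer varieties in characteristic two have canonical singularities and Kodaira dimension zero, except for those of supersingular surfaces and of the superspecial threefold. The main step is to bound wild ramification by means of a filtration of the Dieudonn\'e module of $A$.
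\end{abstract}

\maketitle

\section{Introduction}

The quotient of a complex abelian variety $A$ of dimension $g\geq2$ by the involution $-1$ is one of the classical examples of a variety of Kodaira dimension zero \cite[\S16]{Ueno}. More generally, $A/G$ has Kodaira dimension zero for every finite group $G$ that fixes a non-zero invariant $g$-form $\omega$, because $\omega$ extends to a resolution of the quotient. For arbitrary groups, the Reid--Tai criterion decides whether the Kodaira dimension is zero, and Koll\'ar and Larsen used it to study the quotients for which it is not \cite{KL}.

These arguments break down when the characteristic divides $|G|$, and so does the conclusion. In characteristic two, the Kummer surface of a supersingular abelian surface has an elliptic singularity and is rational \cite{Shioda,Katsura78}. This leads to the following question.

\begin{question}\label{question}
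Which quotients of abelian varieties in positive characteristic have Kodaira dimension zero? In particular, can supersingular Kummer varieties in characteristic two be rational in every dimension?
\end{question}

We work over an algebraically closed field $k$ of characteristic $p>0$. As in the theory of generalised Kummer surfaces, we consider the following actions.

\begin{definition}
Let $A$ be an abelian variety of dimension $g\geq2$, and let $G$ be a finite group of automorphisms of $A$ fixing the origin. The action is \textbf{rigid} if every non-trivial element of $G$ has finitely many fixed points. It is \textbf{unimodular} if $G$ fixes $\omega$.
\end{definition}

For surfaces, the rigid unimodular quotients that have only rational double points were classified by Katsura \cite{Katsura87}, Rybakov \cite{Rybakov} and Gonzalez-Hernandez \cite{GH}. The last of these papers treats the case $p\mid|G|$, and shows that $A$ cannot then be supersingular.

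Much less is known in higher dimension. Schilson computed the singularities of the Kummer varieties of ordinary abelian varieties and of products of elliptic curves in characteristic two, and discussed the rationality problem in the supersingular case \cite{Schilson}. Totaro proved that $\mathbb G_m^3/\{\pm1\}$, the local model of an ordinary Kummer threefold, is terminal in characteristic two \cite[Theorem 5.1]{Totaro}. Yasuda determined the discrepancies of quotients by \emph{linear} actions of $C_p$ \cite{Yasuda}. However, a wild action with an isolated fixed point cannot be linearised.

Our main result is the following. We write $d\sigma$ for the action of $\sigma$ on the tangent space at the origin, and $E$ for a supersingular elliptic curve.

\begin{theorem}\label{main}
Let $G$ act rigidly on $A$. If $p=2$, assume that $4\nmid|G|$. Then $A/G$ fails to be klt if and only if $G$ contains an element $\sigma$ of order $p$ as in Table \ref{table}.

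If the action is also unimodular, then $A/G$ has Kodaira dimension $-\infty$ in the cases of the table. In all other cases it has canonical singularities and Kodaira dimension zero.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}
\hline
$p$ & $g$ & Condition\\ \hline
$2$ & $2$ & $A$ is supersingular\\
$2$ & $3$ & $A$ is superspecial\\ \hline
$3$ & $2$ & $A$ is supersingular\\
$3$ & $3$ & $d\sigma=1$, or $\ker(\sigma-1)\cong\alpha_3\times E[3]$\\
$3$ & $4$ & $d\sigma=1$\\ \hline
$5$ & $2$ & none\\
$5$ & $4$ & $(d\sigma-1)^2=0$\\ \hline
$7$ & $3$ & none\\ \hline
\end{tabular}
\medskip
\caption{The rigid automorphisms of order $p$ whose quotient is not klt.}\label{table}
\end{table}

The rows with $g=2$ recover the results on surfaces mentioned above. Taking $G=\{\pm1\}$, we obtain a negative answer to the second part of Question \ref{question}.

\begin{corollary}\label{kummer}
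Let $A$ be an abelian variety of dimension $g\geq2$ in characteristic two, other than a supersingular surface or the superspecial threefold. Then $A/\{\pm1\}$ has canonical singularities and Kodaira dimension zero. In particular, it is not rational, nor even separably uniruled.
\end{corollary}

For groups of order $p$, the fixed points do not need to be isolated.

\begin{theorem}\label{codim}
Let $\sigma$ be an automorphism of order $p$ of the variety $A$ whose fixed locus has codimension at least five. Then $A/\langle\sigma\rangle$ has canonical singularities.
\end{theorem}

When $p=2$ and $4\mid|G|$, the elements of order $p$ no longer detect all the exceptions, and new ones appear in dimensions four and five. We do not classify the exceptions in this case, but we bound their dimension.

\begin{theorem}\label{two}
Let $p=2$ and let $G$ act rigidly on $A$. If $g\geq11$, then $A/G$ is klt.
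\end{theorem}

Hence, in every characteristic, all rigid unimodular quotients of dimension at least eleven have Kodaira dimension zero. We do not claim that eleven is optimal.

In Section \ref{sec_char}, we compare the discrepancies of $A$ and $A/G$, and bound their difference by ramification jumps. In Section \ref{sec_dieu}, we show that a valuation of $A$ filters its Dieudonn\'e module. Frobenius multiplies the indices of this filtration by $p$, while $\sigma-1$ raises them by at least the jump of $\sigma$, and comparing the two operators bounds the jump. We prove the theorems in Sections \ref{sec_sing} and \ref{sec_large}, and give examples in Section \ref{sec_ex}. Resolution of singularities is not needed anywhere.

\section{Characterising klt quotients}\label{sec_char}

\subsection{Discrepancies and Kodaira dimension}
Let $G$ act rigidly on $A$ and put $X=A/G$. The map $A\to X$ is \'etale in codimension one. Therefore, if $G$ fixes $\omega^m$, this form generates $\mathcal O_X(mK_X)$.

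A \textbf{divisorial valuation} $v$ of $k(X)$ is the order of vanishing along a prime divisor on a normal birational model of $X$. Its \textbf{log discrepancy} is
\[
a_X(v)=1+\tfrac1m\ord_v(\omega^m).
\]
The variety $X$ is \textbf{klt} if $a_X(v)>0$ for all $v$, and \textbf{canonical} if $a_X(v)\geq1$ for all $v$. We define the Kodaira dimension by means of the pluricanonical forms that are regular at every divisorial valuation. This agrees with the usual definition on any smooth proper model.

\begin{lemma}\label{kod}
Suppose that the action is unimodular. If $X$ is klt, then it is canonical, has Kodaira dimension zero, and is not separably uniruled. If $X$ is not klt, it has Kodaira dimension $-\infty$.
\end{lemma}

\begin{proof}
We can take $m=1$, so the log discrepancies are integers. Thus $X$ is klt if and only if it is canonical, that is, if and only if $\omega$ is regular at every $v$. Every regular pluricanonical form is a constant multiple of a power of $\omega$, which gives the Kodaira dimension.

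Suppose that $X$ is klt and that $Y\times\mathbb P^1\dashrightarrow X$ is dominant, generically finite and separable. Divisorial valuations restrict to multiples of divisorial valuations in finite field extensions. So $\omega$ pulls back to a non-zero $g$-form without poles on $\mathbb P^1_{k(Y)}$, which is impossible.
\end{proof}

\subsection{Groups acting rigidly}\label{ss_groups}
The following facts are standard; see \cite{Rybakov}. If $\sigma\in G$ has order $n$, then $\sigma^d-1$ is an isogeny for every proper divisor $d$ of $n$. Hence $\Phi_n(\sigma)=0$. Considering the characteristic polynomial of $\sigma$ on the Tate module $V_\ell(A)$, with $\ell\neq p$, we get
\begin{equation}\label{divides}
\varphi(n)\mid2g.
\end{equation}
Moreover, $G$ acts freely on $V_\ell(A)\setminus\{0\}$, so it contains no copy of $C_p\times C_p$. Every $p$-subgroup of $G$ is therefore cyclic or, if $p=2$, generalised quaternion.

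\subsection{Wild ramification}
Let $w$ be a divisorial valuation of $L=k(A)$, and write $a(w)$ for $a_A(w)$.

\begin{definition}
The \textbf{jump} of $\sigma\in G$ at $w$ is
\[
j(\sigma)=\inf_{f\in L^\times}w(\sigma f/f-1).
\]
The \textbf{wild inertia group} of $w$ is $P_w=\{\sigma\in G: j(\sigma)>0\}$.
\end{definition}

The group $P_w$ is a $p$-group, and the extension $L^{P_w}/L^G$ is tamely ramified at $w$, with separable residue field extension \cite[Chapter II, \S9]{Neukirch}. On $P_w$, the jump is invariant under conjugation and satisfies $j(\sigma\tau)\geq\min\{j(\sigma),j(\tau)\}$. In particular, all generators of a cyclic subgroup have the same jump. Since $\sigma\tau-\tau\sigma=(\sigma-1)(\tau-1)-(\tau-1)(\sigma-1)$, we also have
\begin{equation}\label{comm}
j(\sigma\tau\sigma^{-1}\tau^{-1})\geq j(\sigma)+j(\tau).
\end{equation}

\begin{proposition}\label{delta}
Write $w|_{k(X)}=ev$, where $v$ is a divisorial valuation, and put $\delta(w)=a(w)-e\,a_X(v)$. Then
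\[
0\leq\delta(w)\leq\sum_{\sigma\in P_w\setminus\{1\}}j(\sigma).
\]
If $|P_w|=p^s$ and $\sigma\in P_w$ has order $p$, then $\delta(w)\geq(p-1)(j(\sigma)+s-1)$.
\end{proposition}

\begin{proof}
Consider a finite separable extension of function fields, with divisorial valuation rings $\mathcal O\subseteq\mathcal O'$ and ramification index $e_0$. There is an exact sequence
\[
0\to\Omega_{\mathcal O/k}\otimes\mathcal O'\to\Omega_{\mathcal O'/k}\to\Omega_{\mathcal O'/\mathcal O}\to0,
\]
whose first two terms are free of rank $g$. Therefore, the log discrepancies $a$ and $a'$ satisfy
\begin{equation}\label{hurwitz}
a'-e_0a=\operatorname{length}(\Omega_{\mathcal O'/\mathcal O})-(e_0-1).
\end{equation}
The right-hand side vanishes for a tame extension, so we may assume that $G=P_w$.

Let $N$ be a normal subgroup of index $p$ in a subgroup $H$ of $P_w$. For $\rho\in H\setminus N$, put
\[
\bar\jmath=\min_{f\in(L^N)^\times}w(\rho f/f-1)\geq1.
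\]
We claim that the step $L^N/L^H$ contributes $(p-1)\bar\jmath$ to $\delta(w)$. Indeed, $\rho$ preserves the valuation and acts trivially on its residue field. So either $e_0=p$, or $e_0=1$ and the residue field extension is purely inseparable of degree $p$. Thus $\mathcal O'=\mathcal O[\theta]$, where $\theta$ is a uniformiser in the first case and a unit in the second. In both cases, $w(\sum_{i<p}c_i\theta^i)=\min_iw(c_i\theta^i)$ for $c_i\in L^H$, and so $\bar\jmath=w(\rho\theta/\theta-1)$. The module $\Omega_{\mathcal O'/\mathcal O}$ is cyclic, and its annihilator is generated by $\prod_{i=1}^{p-1}(\theta-\rho^i\theta)$. The claim now follows from \eqref{hurwitz}.

Applying the claim along a chain of subgroups from $1$ to $P_w$ that passes through $\langle\sigma\rangle$, we obtain the lower bounds. For the upper bound, it suffices to show that
\begin{equation}\label{coset}
\bar\jmath\leq\sum_{h\in N}j(\rho h).
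\end{equation}
We adapt the argument of \cite[Chapter IV, Proposition 3]{Serre}.

First, we find a single function that computes all the jumps. Let $\sigma\in P_w\setminus\{1\}$. The map $f\mapsto\sigma f/f$ is multiplicative, and the elements of valuation one generate $L^\times$. So there is an $f_\sigma$ with $w(f_\sigma)=1$ and $w(\sigma f_\sigma-f_\sigma)=1+j(\sigma)$. As $k$ is infinite, a general $k$-linear combination $f$ of the $f_\sigma$ has these two properties for all $\sigma$ at once.

Now let $Q(T)=\prod_{h\in N}(T-hf)\in L^N[T]$. The coefficient of $T^{|N|-i}$ in $Q$ has valuation at least $i$, so $w((\rho Q-Q)(f))\geq|N|+\bar\jmath$. On the other hand,
\[
(\rho Q-Q)(f)=\prod_{h\in N}(f-\rho hf)
\]
has valuation $|N|+\sum_{h}j(\rho h)$. This proves \eqref{coset}.
\end{proof}

We call $w$ \textbf{bad} if $a(w)\leq\delta(w)$. Thus, $X$ is klt if and only if there are no bad valuations.

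If $w$ is bad, then $P_w\neq1$. Since $P_w$ acts trivially on the residue field of $w$, it fixes the centre of $w$ pointwise, so this centre is a closed point. Translation by this point commutes with $P_w$. When studying a bad valuation, we may therefore assume that it is centred at the origin.

\section{The filtration of the Dieudonn\'e module}\label{sec_dieu}

\subsection{Witt covectors}
Let $(R,\mathfrak m)$ be the completed local ring of $A$ at the origin, and let $W=W(k)$. We use Fontaine's description of the contravariant Dieudonn\'e module $M$ of the formal group of $A$ \cite[Chapters II and III]{Fontaine}. It is the module of homomorphisms from this formal group to the group of Witt covectors. We need the following properties.

\begin{itemize}
\item The $W$-module $M$ is free of rank $2g-f(A)$, where $f(A)$ is the $p$-rank of $A$. The operator $F$ is injective and topologically nilpotent, and $FV=VF=p$.
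\item An element of $M$ is a sequence $u=(\dots,u_2,u_1,u_0)$ of elements of $\mathfrak m$. We have
\[
(Fu)_i=u_i^p,\qquad(Vu)_i=u_{i+1},\qquad([\lambda]u)_i=\lambda^{p^{-i}}u_i\quad(\lambda\in k).
\]
Automorphisms of $A$ act on each component.
\item The component $(u\pm u')_n$ is an $\mathfrak m$-adic limit of the polynomials defining the sum or difference of Witt vectors. These are homogeneous of weight $p^{-n}$ when $u_i$ and $u_i'$ have weight $p^{-i}$. Apart from $u_n\pm u'_n$, they only involve components of index greater than $n$.
\item The map $u\mapsto u_0$ induces an isomorphism $M/FM\cong\mathfrak m/\mathfrak m^2$.
\end{itemize}

Let $w$ be a divisorial valuation centred at the origin, extended to $R$ by continuity. For every regular system of parameters $x_1,\dots,x_g$ of $R$, we have
\begin{equation}\label{lc}
a(w)\geq w(x_1)+\dots+w(x_g).
\end{equation}
For algebraic parameters, this holds because $\bigwedge_i dx_i/x_i$ has at most a simple pole at $w$. The general case follows by approximating the $x_i$ modulo $\mathfrak m^{a(w)+1}$.

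\begin{definition}
For $u\in M$ and $t\in\mathbb R$, we put
\[
\nu(u)=\inf_{i\geq0}p^iw(u_i),\qquad M_t=\{u\in M:\nu(u)\geq t\}.
\]
\end{definition}

From the definition, we see that
\begin{equation}\label{nuFV}
\nu(u)\geq1,\qquad\nu(Fu)=p\,\nu(u),\qquad\nu(u)=\min\{w(u_0),\,p\,\nu(Vu)\}.
\end{equation}
By homogeneity, $M_t$ is a subgroup of $M$. It is stable under Teichm\"uller representatives and contains $F^nM$ for large $n$, so it is a $W$-submodule of finite colength. By \eqref{lc}, we have $\nu(u)\leq a(w)$ for $u\notin FM$. Hence $M_t\subseteq F^{n+1}M$ for $t>p^na(w)$, and the filtration defines the $p$-adic topology of $M$.

\begin{lemma}\label{shift}
If $\sigma\in P_w$, then $\nu((\sigma-1)u)\geq\nu(u)+j(\sigma)$ for all $u\in M$.
\end{lemma}

\begin{proof}
Write $\sigma u_i=u_i+z_i$, so that $w(u_i)\geq p^{-i}\nu(u)$ and $w(z_i)\geq p^{-i}\nu(u)+j(\sigma)$. The component $(\sigma u-u)_n$ is a limit of polynomials in the $u_i$ and $z_i$. These have weight $p^{-n}$ and vanish when all the $z_i$ are zero. Each monomial is therefore divisible by some $z_i$, and has valuation at least $p^{-n}\nu(u)+j(\sigma)$.
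\end{proof}

\subsection{Weights}
Let $N'\subseteq N$ be submodules of finite colength in $M$. The \textbf{weights} of $N/N'$ form a multiset $J(N/N')$, in which an integer $t$ has multiplicity
\[
\operatorname{length}(\gr_tN)-\operatorname{length}(\gr_tN'),\qquad\text{where }\gr_tN=(N\cap M_t)/(N\cap M_{t+1}).
\]
These are the indices at which the induced filtration of $N/N'$ drops. They have the following properties.
\begin{itemize}
\item If $N''\subseteq N'\subseteq N$, then $J(N/N'')=J(N/N')\sqcup J(N'/N'')$.
\item We have $J(FN/FN')=pJ(N/N')$.
\item If $N/N'$ has length one, its weight is the maximum of $\nu$ on $N\setminus N'$.
\item If $t$ is greater than every weight of $M/N$, then $M_t\subseteq N$.
\end{itemize}

Let $\nu_1,\dots,\nu_g$ be the weights of $M/FM$. The smallest of them is the minimum of $\nu$ on $M$, as this minimum is not attained on $FM$. We can choose a basis of $M/FM$ represented by elements of $M_{\nu_1},\dots,M_{\nu_g}$. Their components of index zero are regular parameters, so \eqref{lc} gives
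\begin{equation}\label{sum}
a(w)\geq\nu_1+\dots+\nu_g.
\end{equation}

\subsection{Comparing Frobenius with $\sigma-1$}
Fix $\sigma\in P_w$ of order $n>1$, and put $\pi=\sigma-1$ and $j=j(\sigma)$. Since $\Phi_n(\sigma)=0$, the module $M$ is free over the discrete valuation ring $W[\zeta_n]$, and $\pi$ is a uniformiser. The rank of $M$ over this ring is
\begin{equation}\label{rank}
r=\operatorname{length}(M/\pi M)=\frac{2g-f(A)}{\varphi(n)}\leq\frac{2g}{\varphi(n)}.
\end{equation}
Let $b_1,\dots,b_r$ be the weights of $M/\pi M$.

\begin{proposition}\label{chains}
The multiset $\{\nu_1,\dots,\nu_g\}$ can be partitioned into sequences $S_1,\dots,S_r$, of lengths $d_i\geq0$, such that the following holds for some permutation $\tau$ of $\{1,\dots,r\}$. For every $i$, the sequence obtained by appending $pb_{\tau(i)}$ to $S_i$ starts with $b_i$, and each of its terms exceeds the previous one by at least $j$.
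\end{proposition}

\begin{proof}
Choose $\sigma$-stable submodules $M=N_0\supset N_1\supset\dots\supset N_g=FM$ with quotients of length one. Let $s_l$ be the weight of $N_l/N_{l+1}$, and let $s_l'$ be the weight of $\pi N_l/\pi N_{l+1}$. As $\pi$ is injective, Lemma \ref{shift} gives $s_l'\geq s_l+j$.

Put $B_l=J(N_l/\pi N_l)$. Computing the weights of $N_l/\pi N_{l+1}$ in two ways, we find
\[
B_l\sqcup\{s_l'\}=\{s_l\}\sqcup B_{l+1}.
\]
Since $s_l'\neq s_l$, the multiset $B_{l+1}$ is obtained from $B_l$ by replacing one copy of $s_l$ with $s_l'$.

These $g$ replacements transform $B_0=\{b_1,\dots,b_r\}$ into $B_g=J(FM/F\pi M)=pB_0$. The values that are replaced are exactly the weights of $M/FM$. We now follow each $b_i$ through this process. We let $S_i$ be the sequence of its values that get replaced, and $pb_{\tau(i)}$ its final value.
\end{proof}

In particular,
\begin{equation}\label{chainsum}
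\sum_{i=1}^g\nu_i\geq\sum_{i=1}^r\Big(d_ib_i+\frac{d_i(d_i-1)}{2}\,j\Big).
\end{equation}
The quantity $\sum d_i(d_i-1)/2$ is an analogue of Yasuda's invariant $D_V$ of a linear action \cite{Yasuda}. The terms $d_ib_i$ record the non-linear part of the action, and Frobenius bounds them from below.

\begin{corollary}\label{ineq}
With the above notation, the following inequalities hold.
\begin{enumerate}
\item We have $\prod_{i=1}^g(1+j/\nu_i)\leq p^r$.
\item We have
\[
\sum_{i=1}^g\nu_i\geq\Big(\frac{(p+1)g^2}{2(p-1)r}-\frac g2\Big)j.
\]
If equality holds, then $S_i=(\beta j,(\beta+1)j,\dots,(\beta+d-1)j)$ for every $i$, where $d=g/r$ and $\beta=d/(p-1)$.
\item Suppose that $p=3$ and $r=g$. If every $d_i$ is $1$, then every $\nu_i$ is at least $j/2$. Otherwise, $\sum\nu_i\geq(g+1)j/2$. If equality holds in this second case and $g=3$, then
\[
J(M/FM)=\{j/4,\,j/2,\,5j/4\},\qquad J(M/\pi M)=\{j/4,\,j/2,\,3j/4\}.
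\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Multiplying the ratios of consecutive terms gives $\prod_{s\in S_i}(1+j/s)\leq pb_{\tau(i)}/b_i$. Now take the product over $i$.

(2) Let $(\beta_i)$ be the unique solution of the linear system $p\beta_{\tau(i)}=\beta_i+d_i$. By Proposition \ref{chains}, the numbers $c_i=b_i-\beta_ij$ satisfy $pc_{\tau(i)}\geq c_i$. Going around each cycle of $\tau$, we deduce that $b_i\geq\beta_ij$. Then \eqref{chainsum} gives
\begin{equation}\label{quad}
\frac1j\sum\nu_i\geq\frac12\sum\big((\beta_i+d_i)^2-\beta_i^2\big)-\frac g2=\frac{p^2-1}{2}\sum\beta_i^2-\frac g2.
\end{equation}
Adding the equations of the system gives $\sum\beta_i=g/(p-1)$, so the inequality follows from Cauchy--Schwarz. Equality forces all the $\beta_i$, and hence all the $d_i$, to be equal. It also forces equality in \eqref{chainsum}, with $b_i=\beta_ij$.

(3) If every $d_i$ is $1$, then $\beta_i=1/2$, and the $\nu_i$ are the $b_i$. Otherwise, put $\varepsilon_i=\beta_i-1/2$. Then $\sum\varepsilon_i=0$ and $d_i-1=3\varepsilon_{\tau(i)}-\varepsilon_i$. As the integers $d_i-1$ have sum zero and are not all zero, the triangle inequality gives
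\[
2\leq\sum(d_i-1)^2\leq16\sum\varepsilon_i^2.
\]
The right-hand side of \eqref{quad} is therefore $g/2+4\sum\varepsilon_i^2\geq(g+1)/2$.

Equality forces $\sum(d_i-1)^2=2$ and $\varepsilon_{\tau(i)}=-\varepsilon_i$. For $g=3$, after reordering, this means that $(d_i)=(2,1,0)$, that $(\beta_i)=(1/4,1/2,3/4)$, and that $\tau$ exchanges $1$ and $3$. It also forces $S_1=(j/4,5j/4)$ and $S_2=(j/2)$. Finally, $S_3$ is empty, so $b_3=3b_1=3j/4$.
\end{proof}

Combining \eqref{sum}, \eqref{rank} and Corollary \ref{ineq}(2), we obtain the main estimate of the paper.

\begin{proposition}\label{jumpbound}
If $\sigma\in P_w$ has order $p^i>1$, then
\[
j(\sigma)\leq\frac{4}{(p+1)p^{i-1}-2}\cdot\frac{a(w)}{g}.
\]
If $p=2$ and $i=1$, we have the stronger bound $j(\sigma)\leq3a(w)/g$.
\end{proposition}

\begin{proof}
Only the second statement remains to be proved. The function $t\mapsto\log(1+j/t)$ is decreasing and strictly convex. So \eqref{sum} and Corollary \ref{ineq}(1) give
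\begin{equation}\label{jensen}
\Big(1+\frac{gj}{a(w)}\Big)^g\leq\prod_{i=1}^g\Big(1+\frac j{\nu_i}\Big)\leq2^r\leq4^g,
\end{equation}
which is the required bound.
\end{proof}

\section{The singularities of the quotient by a group of order $p$}\label{sec_sing}

In this section, $\sigma$ is a rigid automorphism of order $p$, and $\pi=\sigma-1$. By Proposition \ref{delta}, a valuation $w$ is bad for $\langle\sigma\rangle$ if and only if
\begin{equation}\label{bad}
a(w)\leq(p-1)j(\sigma).
\end{equation}
Recall that $p$ is a unit multiple of $\pi^{p-1}$ in $W[\zeta_p]$.

\subsection{Reducing to the cases in the table}

\begin{proposition}\label{necessary}
If some $w$ satisfies \eqref{bad}, then $\sigma$ appears in Table \ref{table}.
\end{proposition}

\begin{proof}
Suppose first that $p=2$, so that $\pi=-2$. By \eqref{jensen}, we have $(1+g)^g\leq2^r\leq4^g$, and so $g\leq3$. If $g=2$, then $r=4$. Thus $f(A)=0$ and $A$ is supersingular.

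If $g=3$, then equality holds throughout \eqref{jensen}, and every $\nu_i$ equals $j/3$. The weights of $M/F^2M$ are then $j/3$ and $2j/3$. By Lemma \ref{shift}, $2M\subseteq M_{4j/3}\subseteq F^2M$, that is, $VM\subseteq FM$. Hence $A$ has $a$-number three, and it is superspecial by \cite{Oort}.

From now on, let $p$ be odd and put $d=(p-1)/2$. Proposition \ref{jumpbound} gives $g\leq4$. By \eqref{divides}, the pair $(p,g)$ is one of those in the table. There is nothing more to prove for $(5,2)$ and $(7,3)$, and three cases remain.

\smallskip\noindent\emph{The case $g=4$.} Here $r=g/d$, and equality holds in Corollary \ref{ineq}(2). So the weights of $M/FM$ range from $j/2$ to $(d-\frac12)j$. Therefore $\pi^dM\subseteq M_{(d+1/2)j}\subseteq FM$, which is the condition in the table.

\smallskip\noindent\emph{The case $p=3$, $g=2$.} If $r=1$, Corollary \ref{ineq}(2) gives $a(w)\geq3j$, contradicting \eqref{bad}. So $r=2$ and $f(A)=0$.

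\smallskip\noindent\emph{The case $p=3$, $g=3$.} If $r\leq2$, we again get $a(w)\geq3j$. So $r=3$ and $f(A)=0$, and $N=M/\pi M$ is the Dieudonn\'e module of $\ker(\sigma-1)$. We apply Corollary \ref{ineq}(3), knowing that $\sum\nu_i\leq2j$.

If every $d_i$ is $1$, then every $\nu_i$ lies between $j/2$ and $j$. Hence $\pi M\subseteq M_{3j/2}\subseteq FM$, and $\sigma$ acts trivially on the tangent space.

Otherwise we are in the equality case, and $N$ has weights $j/4$, $j/2$ and $3j/4$. Let $N_1\subset N_2\subset N$ be the images of $M_{3j/4}$ and $M_{j/2}$, which have dimensions one and two. For $u\in M$, we have
\[
\nu(Fu)=3\nu(u),\qquad3\nu(Vu)=\nu(3u)=\nu(\pi^2u)\geq\nu(u)+2j.
\]
Thus both $F$ and $V$ kill $N_2$ and map $N$ into $N_1$.

Neither operator vanishes on $N$. Indeed, $FM$, $VM$ and $\pi M$ all have colength three, and $FVM=\pi^2M$. So the vanishing of either operator would give $FM=\pi M$, whereas $M/FM$ and $M/\pi M$ have different weights. It follows that $F$ and $V$ both have kernel $N_2$ and image $N_1$. This characterises the Dieudonn\'e module of $\alpha_3\times E[3]$.
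\end{proof}

\subsection{Constructing bad valuations}
Let $u^1,\dots,u^g\in M$ lift a basis of $M/FM$, and let $n_1,\dots,n_g$ be positive integers, one of which is $1$. The components $x_i=(u^i)_0$ are regular parameters of $R$. Let $w$ be the monomial valuation with $w(x_i)=n_i$. It does not change if we replace the $x_i$ by sufficiently close algebraic parameters. So it is the divisorial valuation of a weighted blow-up, and $a(w)=\sum n_i$.

\begin{lemma}\label{test}
Let $j>0$. Suppose that $\nu(\pi u^i)\geq n_i+j$ and $p\,\nu(Vu)\geq n_i+j$ for all $i$ and all $u\in M$. Then $j(\sigma)\geq j$.
\end{lemma}

\begin{proof}
We have $\sigma u^i=u^i+\pi u^i$. So $\sigma x_i-x_i-(\pi u^i)_0$ is a limit of polynomials of weight one in the components of positive index of $u^i$ and $\pi u^i$. By the second hypothesis, it has valuation at least $n_i+j$. By the first, $w(\sigma x_i/x_i-1)\geq j$. The same bound then holds for every monomial in the $x_i$. As $w$ is monomial, it holds for every non-zero element of $R$, and hence of $L$.
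\end{proof}

\begin{proposition}\label{sufficient}
If $\sigma$ appears in Table \ref{table}, then some $w$ satisfies \eqref{bad}.
\end{proposition}

\begin{proof}
We distinguish three cases.

\smallskip\noindent\emph{The case $p=2$.} If $g=2$, the quotient is a rational surface \cite{Katsura78}, so it is not klt by Lemma \ref{kod}. If $A$ is the superspecial threefold, then $VM=FM$ and $\pi M=F^2M$. Take any basis, with every $n_i=1$. By \eqref{nuFV}, $\nu\geq2$ on $VM$ and $\nu\geq4$ on $\pi M$. Lemma \ref{test} gives $j(\sigma)\geq3=a(w)$.

\smallskip\noindent\emph{The case where $p$ is odd and $\pi^dM\subseteq FM$, with $d=(p-1)/2$.} This includes $(p,g)=(5,2)$ and $(7,3)$, since there $r=1$ and $FM=\pi^gM$.

The colength of $\pi^dM$ is $rd\leq g$, so $FM=\pi^dM$. As $FVM=\pi^{2d}M$, we also have $VM=FM$. Let $y_1,\dots,y_r$ be a basis of $M$ over $W[\zeta_p]$. The elements $\pi^ly_i$ with $0\leq l<d$ lift a basis of $M/FM$, and we give $\pi^ly_i$ the weight $2l+1$.

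By \eqref{nuFV}, $\nu\geq p=2d+1$ on $FM=VM$, and $\nu(\pi^ly_i)=2l+1$ for $l<d$. So Lemma \ref{test} applies with $j=2$. As $g\leq4$, we conclude that
\[
a(w)=rd^2=gd\leq2(p-1)\leq(p-1)j(\sigma).
\]

\smallskip\noindent\emph{The remaining cases.} Here $p=3$, $r=g\in\{2,3\}$ and $FM\neq\pi M$. On $N=M/\pi M$, the operators $F$ and $V$ have rank one, the same kernel $N_2$, and the same image $N_1\subseteq N_2$. For $g=3$, this is the condition in the table. For $g=2$, it holds because $F$ and $V$ are non-zero and nilpotent on $N$, and $FV=0$ on $N$.

Choose $y\in M$ whose image lies outside $N_2$. If $g=3$, also choose $z\in M$ whose image lies in $N_2\setminus N_1$. If $g=2$, omit $z$ from what follows.

From $Vz\in\pi M$ we get $3z\in\pi FM$, so $\pi z=Fz'$ for some $z'\in M$. The elements $y$ and $z$ give a basis of $M/(FM+\pi M)$, and $\pi^2M\subseteq FM$. Therefore $y$, $z$ and $\pi y$ lift a basis of $M/FM$. We give them the weights $1$, $2$ and $5$.

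We now use \eqref{nuFV} repeatedly. We have $\nu\geq3$ on $FM$. Since $VM\subseteq FM+\pi M$, we have $V\pi y\in FM$, and so $\nu(\pi y)=5$. Hence $\nu\geq3$ on $FM+\pi M=FM+W\pi y$, and in particular on $VM$. Also $\nu(z)=2$.

The image of $z'$ in $N$ is killed by $F$, so $z'\in Wz+FM+\pi M$. This gives $\nu(\pi z)=3\nu(z')\geq6$. Finally, $\pi^2y\in FVM$, so $\nu(\pi^2y)\geq9$. Lemma \ref{test} therefore applies with $j=4$, and $a(w)\leq8\leq2j(\sigma)$.
\end{proof}

\subsection{Non-isolated fixed points}

\begin{proof}[Proof of Theorem \ref{codim}]
If $\sigma$ has no fixed points, the quotient is smooth. Otherwise, we take a fixed point as the origin. Let $B$ be the reduced identity component of $\ker(\sigma-1)$, and put $A'=A/B$, which has dimension $g'\geq5$. The image of $\Phi_p(\sigma)$ lies in $B$, so $\sigma$ acts rigidly on $A'$.

The map $A\to A/\langle\sigma\rangle$ is \'etale in codimension one, and $\sigma$ fixes $\omega$ because it has order $p$. So the log discrepancies are integers, and the proof of Proposition \ref{delta} applies. It therefore suffices to show that $a(w)>(p-1)j(\sigma)$ for every divisorial valuation $w$ of $k(A)$ with $j(\sigma)>0$.

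The centre of such a $w$ lies in the fixed locus. After translating by a fixed point, we may assume that it maps to the origin of $A'$. As $A\to A'$ is smooth, regular parameters at the origin of $A'$ extend to \'etale coordinates of $A$ at the centre of $w$. So \eqref{lc} holds for the regular parameters of $A'$.

Section \ref{sec_dieu} only uses this inequality, the positivity of $w$ on the maximal ideal, and the bound $w(\sigma f-f)\geq w(f)+j(\sigma)$. It thus applies to the Dieudonn\'e module of $A'$, and gives
\[
a(w)\geq\frac{g'}{4}(p-1)j(\sigma)>(p-1)j(\sigma).\qedhere
\]
\end{proof}

\section{About larger wild inertia groups}\label{sec_large}

By Proposition \ref{delta}, every bad valuation $w$ satisfies
\begin{equation}\label{badsum}
a(w)\leq\sum_{\sigma\in P_w\setminus\{1\}}j(\sigma).
\end{equation}
We combine this with Proposition \ref{jumpbound} and the list of groups in Subsection \ref{ss_groups}.

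\subsection{Odd characteristic}

\begin{proposition}\label{odd}
Let $p$ be odd, and let $w$ be a bad valuation with $|P_w|>p$. Then $p=3$, $g=3$, and the elements of order three of $P_w$ act trivially on the tangent space.
\end{proposition}

\begin{proof}
The group $P_w$ is cyclic of order $p^s$, with $s\geq2$. From \eqref{badsum}, we get
\[
g\leq\sum_{i=1}^s\frac{4(p-1)p^{i-1}}{(p+1)p^{i-1}-2}<4s.
\]
By \eqref{divides}, $g$ is a multiple of $p^{s-1}(p-1)/2$. This leaves only $p=3$ and $s\in\{2,3\}$. If $s=3$, the sum is $4+\frac{12}{5}+\frac{36}{17}<9$, while $9\mid g$. So $s=2$, the sum is $32/5$, and $g\in\{3,6\}$.

Let $\sigma$ generate $P_w$. If $g=3$, then $M$ has rank one over $W[\zeta_9]$. Hence $FM=(\sigma-1)^3M=(\sigma^3-1)M$, as required.

It remains to exclude $g=6$. Put $j_0=j(\sigma)$ and $j_1=j(\sigma^3)$. We have
\[
a(w)\leq6j_0+2j_1,\qquad j_0\leq a(w)/15,
\]
and so $a(w)\leq10j_1/3$.

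We first apply Corollary \ref{ineq} to $\sigma^3$, for which $r$ is $3$ or $6$. If $r=3$, part (2) gives $a(w)\geq9j_1$, which is impossible. So $r=6$. Since $10/3<7/2$, part (3) shows that every $\nu_i$ is at least $j_1/2$.

Now we apply Proposition \ref{chains} to $\sigma$. The six weights are partitioned into at most two sequences, so $\sum d_i(d_i-1)/2\geq6$. Then \eqref{chainsum} gives $a(w)\geq3j_1+6j_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{kummer}]
Suppose that $A/G$ is not klt, and let $w$ be a bad valuation. If $|P_w|=p$, Proposition \ref{necessary} shows that a generator of $P_w$ appears in the table. Otherwise $p$ is odd, and Proposition \ref{odd} provides an element that appears in the table.

Conversely, suppose that $\sigma\in G$ appears in the table. By Proposition \ref{sufficient}, there is a $w$ with $a(w)\leq(p-1)j(\sigma)$. The lower bound in Proposition \ref{delta} shows that $w$ is bad for $G$.

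The remaining statements follow from Lemma \ref{kod}. For the corollary, note that the action of $\{\pm1\}$ is rigid, and that it is unimodular in characteristic two.
\end{proof}

\subsection{Characteristic two}

\begin{proof}[Proof of Theorem \ref{two}]
Let $w$ be a bad valuation. We must show that $g\leq10$. By Proposition \ref{jumpbound}, an element of $P_w$ of order $n$ has jump at most $\lambda_na(w)/g$, where
\[
\lambda_2=3,\qquad\lambda_n=\frac{8}{3n-4}\quad(n\geq4).
\]
Put $s_n=\sum\frac m2\lambda_m$, where $m$ runs over the powers of two with $2\leq m\leq n$. Then
\[
s_2=3,\quad s_4=5,\quad s_8=6.6,\quad s_{16}<8.1,\quad s_{32}<9.5,\quad s_{64}<10.9.
\]
Each further doubling of $n$ adds less than $1.4$, so $s_n+3<n/4$ for $n\geq64$.

Suppose that $P_w$ is cyclic of order $n$. Then \eqref{badsum} gives $g\leq s_n$, while $g\geq n/4$ by \eqref{divides}. Hence $n\leq32$ and $g\leq9$.

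Otherwise, $P_w=\langle x,y\rangle$ is generalised quaternion, where $x$ has order $n\geq4$ and $yxy^{-1}=x^{-1}$. Again, $g$ is a multiple of $n/4$. If $n=4$, then $g\leq\lambda_2+6\lambda_4=9$.

Let $n\geq8$. The elements outside $\langle x\rangle$ form the conjugacy classes of $y$ and of $xy$, each of size $n/2$. The commutator of $y$ and $xy$ is $x^{-2}$, so \eqref{comm} gives $j(y)+j(xy)\leq j(x^2)$. Therefore
\[
g\leq s_n+\frac n2\lambda_{n/2}.
\]
For $n=8$, this bound is $10.6$. For $n=16$, it is less than $12$, and $4\mid g$. For $n=32$, it is less than $13$, and $8\mid g$. For $n\geq64$, it is less than $s_n+3<n/4$, which is impossible. In every case, $g\leq10$.
\end{proof}

\section{Examples}\label{sec_ex}

We finish by showing that every entry of Table \ref{table} occurs, and that the hypothesis on $|G|$ in Theorem \ref{main} cannot be removed. The entries with $p=2$ are realised by $\sigma=-1$ on $E^2$ and $E^3$.

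\subsection{Jacobians of Artin--Schreier curves}
For $p$ odd, let $J_p$ be the Jacobian of the curve $y^2=x^p-x$, which has genus $(p-1)/2$. Let $\sigma$ be induced by $x\mapsto x+1$. The quotient curve is rational, so $\Phi_p(\sigma)=0$ on $J_p$. The diagonal action on $J_p^m$ is therefore rigid, and it satisfies $(d\sigma-1)^{(p-1)/2}=0$.

By Theorem \ref{main}, in dimension at least two, the quotient $J_p^m/\langle\sigma\rangle$ has Kodaira dimension $-\infty$ exactly when $m(p-1)/2\leq4$. This realises every pair $(p,g)$ with $p$ odd in the table. It also shows that the bound in Theorem \ref{codim} is sharp for $p=3$ and $p=5$.

\subsection{A second action of order three}
Let $p=3$. The automorphism $(P,Q)\mapsto(-P-Q,P)$ of $E\times E$ has fixed scheme $E[3]$. Its product with the above automorphism of $J_3$ has fixed scheme $E[3]\times\alpha_3$, and acts non-trivially on the tangent space. This realises the second condition for $p=g=3$.

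\subsection{The actions by $C_4$ and $Q_8$}
Let $p=2$. The automorphism group of $E\colon y^2+y=x^3$ contains $Q_8$, which acts rigidly on $E^g$ through the diagonal. Being a $2$-group, it acts trivially on the tangent line of $E$, and hence on the tangent space of $E^g$.

Let $w$ be the order of vanishing at the origin of $E^g$. Then $a(w)=g$, and every element of $Q_8$ has positive jump. As in the proof of Proposition \ref{sufficient}, $j(-1)\geq3$. Proposition \ref{delta} gives $\delta(w)\geq4$ for $G=C_4$, and $\delta(w)\geq5$ for $G=Q_8$.

Therefore $E^4/C_4$ and $E^5/Q_8$ have Kodaira dimension $-\infty$, although $E^4/\{\pm1\}$ and $E^5/\{\pm1\}$ have Kodaira dimension zero.

\end{document}
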